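\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{microtype}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Sort}{\operatorname{Sort}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\ones}{\operatorname{ones}}
\newcommand{\Tedge}{T_{\mathrm{edge}}}
\newcommand{\Tlayer}{T_{\mathrm{layer}}}

\title{Tight Bounds for Sorting on the Gray-Code Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

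\begin{document}
\maketitle

\begin{abstract}
\noindent Label the positions of an array of length $n=2^N$ by the reflected
Gray code. The \emph{hypercube sorter} repeatedly draws a uniformly random edge
of the resulting hypercube and puts its two entries in order. Its parallel
version draws a random direction and orders all $n/2$ edges of that direction.
Olesker-Taylor conjectured that their worst-case runtimes are
$\Theta(n(\log n)^2)$ comparisons and $\Theta((\log n)^2)$ rounds, in
expectation and with high probability. We prove both parts of the conjecture.
The comparators involved are exactly those of the periodic balanced sorting
network of Dowd, Perl, Rudolph, and Saks. On any given input, the schedule of
that network can therefore be replaced by independent uniform choices at the
cost of a constant factor. The main step is a dimension-free separation bound:
two copies of a binary array, sorted in opposite directions, disagree
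substantially after constant time. We derive it from the anticommutation
relations satisfied by the orientation of the cube.
\end{abstract}
\medskip
\noindent\textbf{Keywords:}
Runtime analysis; randomized sorting; sorting networks; Klee--Minty cube;
analysis of Boolean functions

\section{Introduction}
\label{sec:introduction}

An array can be sorted without memory or coordination: draw a pair of positions
from a fixed distribution, put the two entries in order, and repeat. Processes
of this kind arise as local search on permutations~\cite{STW2004} and as
distributed sorting algorithms~\cite{OleskerTaylor2025}. Their speed depends on
the distribution. Uniform pairs and uniform adjacent pairs both need
$\Omega(n^2)$ comparisons. The harmonic sorter of
Olesker-Taylor~\cite{OleskerTaylor2025}, which weights each pair by its inverse
distance, needs only $\Theta(n(\log n)^2)$. Bierwirth, Doerr, and
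Lengler~\cite{BDL2026} recently showed that this is optimal among fixed
distributions that treat all pairs of equal distance alike. They also determined
what is gained by changing such a distribution over time.

The harmonic sorter was introduced as a tractable substitute for a much sparser
rule. For $n=2^N$, join two positions if their Gray codes differ in one bit.
Every position then has only $N$ partners, namely its mirror images in the
dyadic blocks that contain it. The \emph{edge rule} compares a uniformly random
edge of this hypercube in each iteration. The \emph{layer rule} draws one of the
$N$ directions and compares all its edges in parallel. Olesker-Taylor regards
the hypercube as the ideal construction, but notes that it is too rigid for his
proof. He poses two open questions~\cite[Section~1.2]{OleskerTaylor2025}. One is
the general lower bound studied in~\cite{BDL2026}. The other is the conjecture
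that the two hypercube rules have worst-case runtimes
\[
 \Theta\bigl(n(\log n)^2\bigr)\text{ comparisons}
 \qquad\text{and}\qquad
 \Theta\bigl((\log n)^2\bigr)\text{ rounds},
\]
both in expectation and with high probability. We prove this conjecture for both
rules, with exponential tail bounds. We are not aware of an earlier upper bound
within a polylogarithmic factor for either rule.

The result concerns two classical objects. First, the $N$ layers are the phases
of the periodic balanced sorting network of Dowd, Perl, Rudolph, and
Saks~\cite{DPRS1989}, which runs them from coarsest to finest, $N$ times over.
Rudolph~\cite{Rudolph1985} studied its robustness against faulty comparators.
Our bounds show that, for any fixed input and up to a constant factor, the
network needs no schedule at all. This does not follow by finding the periodic
schedule inside a random one, because additional comparisons can hurt. For
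$n=4$, the coarse layer sorts $1000$, whereas the fine layer followed by the
coarse one gives $0010$. Second, orienting every edge toward its larger endpoint
gives the Klee--Minty cube~\cite{KleeMinty1972}, on which the largest entry
follows the random-edge simplex rule. G\"artner, Henk, and
Ziegler~\cite{GHZ1998} and Balogh and Pemantle~\cite{BaloghPemantle2007}
analyzed this single particle. If each edge is tried at rate one, it needs
expected time $\Theta(N)$ to reach the sink from a worst-case start. We show
that any number of particles, blocking one another, also come to rest in time
$\Oh(N)$.

The upper bounds in~\cite{OleskerTaylor2025,BDL2026} use that every misplaced
entry has many possible partners in a nearby block, so counting zeros and ones
is enough to certify progress. In the hypercube, neighboring blocks are joined
by a single matching. If one block is the mirror image of the other, this
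matching contains no inversion, however disordered the blocks are. Our proof
shows that such a state cannot last. Seen through the mirror, the two blocks
are being sorted in opposite directions, and we prove that they separate in
constant time, whatever their size. The estimate behind this is algebraic. The
signs that orient the Klee--Minty cube satisfy the same anticommutation
relations as the signed hypercube in Huang's proof of the sensitivity
conjecture~\cite{Huang2019}; see~\cite{GuQi2019,Mathews2019} for this view of
his matrix. These relations limit how strongly the orientation can counteract
the mixing on the cube.

Section~\ref{sec:model} defines the two rules and proves the algebraic estimate.
Section~\ref{sec:lower} gives the lower bounds, which are short.
Section~\ref{sec:layer} proves separation for the layer rule by decomposing the
random sequence of layers into few increasing subsequences.
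Section~\ref{sec:edge} proves it for the edge rule by confining the Fourier
spectrum of the expected array to a bounded number of scales.
Section~\ref{sec:upper} turns separation into the matching upper bounds, and
Section~\ref{sec:conclusion} closes with open problems.

\section{Preliminaries}
\label{sec:model}

Logarithms are natural, $[N]=\{1,\ldots,N\}$, and \emph{with high probability}
means with failure probability $n^{-\Omega(1)}$. We write $X\lesssim Y$ if
$X\le CY$ for an absolute constant $C$.

\subsection{The Gray-Code Cube}

Let $n=2^N$ and let $V=\{0,\ldots,n-1\}$ be the set of positions. For $j\in[N]$,
put $x_j(v)=1$ if the $j$th most significant binary digit of $v$ is $1$, and
$x_j(v)=-1$ otherwise. Put $x_0=1$. Let $r_j\colon V\to V$ complement the digits
$j,\ldots,N$. These maps are commuting involutions, and
\begin{equation}
 x_j(r_iv)=
 \begin{cases}
  -x_j(v)&\text{if }i\le j,\\
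  x_j(v)&\text{if }i>j.
 \end{cases}
 \label{eq:signs}
\end{equation}
The functions $g_j=x_{j-1}x_j$ encode the bits of the reflected Gray code, and
$r_j$ changes $g_j$ only. The \emph{edges of direction $j$} are the pairs
$\{v,r_jv\}$. They form a perfect matching, called \emph{layer $j$}. The larger
endpoint of such an edge is the one with $x_j=1$.

For $U\subseteq[N]$, a \emph{$U$-face} is an orbit of the maps $r_j$ with
$j\in U$. By~\eqref{eq:signs}, the coordinates $(x_j)_{j\in U}$ identify every
$U$-face with the cube of dimension $\abs U$. This identification respects the
layers and the orientation of the edges.

For a power of two $b\le n$, the \emph{$b$-blocks} are the intervals
$[ib,(i+1)b)$ in $V$. They are the faces spanned by the last $\log_2b$
directions. The map $r_j$ reverses each $2^{N-j+1}$-block. The common boundary
$y$ of two neighboring $b$-blocks is the midpoint of some larger block. Hence
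the pairs $\{y-1-u,y+u\}$ with $0\le u<b$ are edges of one direction. We call
them the \emph{mirror edges} of the two blocks. In particular, adjacent
positions always form an edge.

\subsection{The Two Rules}

To \emph{sort} an edge is to exchange its entries if the larger entry is at the
smaller position. In that case the edge is \emph{inverted}. In each iteration,
independently of the past, the \emph{edge rule} sorts a uniformly random edge,
and the \emph{layer rule} sorts all edges of a uniformly random layer. For an
initial permutation $\pi$, let $\Tedge(\pi)$ and $\Tlayer(\pi)$ be the numbers
of iterations until the array is sorted.

We mostly work in continuous time, where an edge is sorted whenever its rate-one
Poisson clock rings. In the \emph{edge process}, all edges have independent
clocks. In the \emph{layer process}, each layer has one clock shared by its
edges, and these $N$ clocks are independent. Sorting an edge commutes with
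replacing the $c$ smallest values by $0$ and the others by $1$. A permutation is
sorted once these $n-1$ threshold projections are sorted; this is the zero-one
principle, used in the same form in~\cite{OleskerTaylor2025,BDL2026}. It
therefore suffices to study \emph{binary arrays} $f\colon V\to\{0,1\}$.

\begin{lemma}
\label{lem:coupling}
Sorting the same edge in two binary arrays preserves their pointwise order and
does not increase their Hamming distance. Sorting it increasingly in one array
and decreasingly in the other does not decrease their Hamming distance.
\end{lemma}
\begin{proof}
Minimum and maximum are monotone. Among all arrangements of two pairs of bits,
equal orders minimize the number of disagreements, and opposite orders maximize
it.
\end{proof}

\subsection{Opposed Pairs}

The following pair of processes describes two neighboring blocks that start as
mirror images and evolve by their internal edges only.

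\begin{definition}[Opposed Pair]
\label{def:opposed}
The \emph{opposed pair} $(F_t,H_t)$ of a binary array $f$ starts from
$F_0=H_0=f$. Edges are sorted increasingly in $F$ and decreasingly in $H$. In
the layer process, $F$ and $H$ use the same clocks. In the edge process, they
use independent clocks. Let $\delta(t)$ be the fraction of positions at which
$F_t$ and $H_t$ differ. The process is \emph{separating} if there is a constant
$\kappa\in(0,1]$ such that, for every $N\ge0$ and every $f$ with mean $p$,
\[
 \frac12\int_0^2\E[\delta(t)]\,dt\ge\kappa\min\{p,1-p\}.
\]
\end{definition}

\noindent Complementing all bits exchanges the roles of $F$ and $H$, so the
cases $p$ and $1-p$ are symmetric.

\subsection{Two Fourier Bounds}

For $f,h\colon V\to\mathbb R$, let $\ip{f,h}=\frac1n\sum_vf(v)h(v)$. All norms
refer to the uniform probability measure on $V$, and $\norm f=\norm f_2$. Put
\[
 R_jf=f\circ r_j,\qquad
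 \Pi_jf=\frac{f+R_jf}2,\qquad
 L_jf=\frac{f-R_jf}2,\qquad
 L=\sum_{j=1}^NL_j.
\]
The operator $\Pi_U=\prod_{j\in U}\Pi_j$ averages over $U$-faces. The characters
$\chi_S=\prod_{j\in S}g_j$ with $S\subseteq[N]$ form an orthonormal basis, and
$L\chi_S=\abs S\chi_S$. We write $\widehat f(S)=\ip{f,\chi_S}$ and call
$\abs S$ the \emph{degree}. For real $k$, let $P_k$ be the projection onto the
degrees at most $k$. A function is \emph{$j$-even} if $R_jf=f$ and
\emph{$j$-odd} if $R_jf=-f$. The Fourier coefficients of a $j$-odd function
vanish unless $j\in S$.

Define the symmetric bilinear maps
\[
 B_j(f,h)=\tfrac12x_j\,(f\cdot R_jh+h\cdot R_jf),\qquad
 B_W=\sum_{j\in W}B_j,\qquad B=B_{[N]}.
\]
The function $B_j(f,h)$ is $j$-odd. Sorting layer $j$ transforms a binary array
$f$ into
\begin{equation}
 \Sort_jf=\Pi_jf+x_j\abs{L_jf},
 \qquad\text{where}\quad x_j\abs{L_jf}=B_j(f,1-f).
 \label{eq:sort}
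\end{equation}
Sorting it decreasingly changes the sign of the second summand. By bilinearity,
\begin{equation}
 B_j(f,1-f)-B_j(h,1-h)=B_j(f-h,1-f-h).
 \label{eq:difference}
\end{equation}
Take $h=\Pi_if$ with $i<j$. Then $h$ is $i$-even and $x_j$ is $i$-odd, so
\begin{equation}
 B_j(f,1-f)=B_j(L_if,\,1-f-\Pi_if)+\text{an $i$-odd function}
 \qquad(i<j).
 \label{eq:symmetrize}
\end{equation}
If $f$ takes values in $[0,1]$, then $\abs{1-f-\Pi_if}\le1$.

The operators $x_{j-1}R_j$ anticommute, and so do the operators $x_jR_j$. We
need only the following consequence.

\begin{lemma}
\label{lem:orthogonal}
For every $h$ and on every $U$-face, the functions $x_{j-1}R_jh$ with $j\in U$
are pairwise orthogonal. The same holds for the functions $x_jR_jh$.
\end{lemma}
\begin{proof}
Let $i<j$ be in $U$. The substitution $v\mapsto r_ir_jv$ preserves the face and
the product $R_ih\cdot R_jh$. By~\eqref{eq:signs}, it changes the sign of both
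$x_{i-1}x_{j-1}$ and $x_ix_j$. Each inner product therefore equals its own
negative.
\end{proof}

\noindent This gives two bounds that do not depend on the number of directions.
The second follows from the first by a random restriction, a device used in a
similar way by Eldan et al.~\cite{EKLM2022}.

\begin{lemma}
\label{lem:fourier}
Let $f,h\colon V\to\mathbb R$, let $U,W\subseteq[N]$, and let $k\ge1$ be real.
\begin{enumerate}
 \renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
 \item $\displaystyle\sum_{j\in U}\norm{\Pi_{U\setminus\{j\}}B_j(f,h)}^2
        \le\norm f^2\norm h_\infty^2$.
 \item $\norm{P_kB_W(f,h)}^2\le ek^2\norm f^2\norm h_\infty^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $B_j(f,h)=g_j\,\Pi_j(f\cdot x_{j-1}R_jh)$, and multiplication by $g_j$
commutes with $\Pi_i$ for $i\ne j$. Thus, for $j\in U$,
\[
 \Pi_{U\setminus\{j\}}B_j(f,h)=g_j\,\Pi_U(f\cdot x_{j-1}R_jh).
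\]
On each $U$-face, Lemma~\ref{lem:orthogonal} and Bessel's inequality bound the
sum of the squares of these values by $\Pi_U(f^2)\norm h_\infty^2$. Averaging
over the faces proves~(i).

Now include each direction in $U$ independently with probability $1/k$. If
$j\in S$ and $\abs S\le k$, then $S\cap U=\{j\}$ with probability
$\frac1k(1-\frac1k)^{\abs S-1}\ge\frac1{ek}$. Taking expectations in~(i) gives
\[
 \sum_{j=1}^N\norm{P_kB_j(f,h)}^2\le ek\norm f^2\norm h_\infty^2.
\]
Finally, if each $\psi_j$ is $j$-odd, then at most $\abs S$ of these functions
have a nonzero coefficient at $S$. By the Cauchy--Schwarz inequality,
\begin{equation}
 \norm[\Big]{P_k\sum_j\psi_j}^2\le k\sum_j\norm{P_k\psi_j}^2.
 \label{eq:odd-sum}
\end{equation}
The last two displays prove~(ii).
\end{proof}

\section{A Lower Bound for Both Rules}
\label{sec:lower}

The lower bounds follow from coupon collecting, as anticipated
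in~\cite{OleskerTaylor2025}, and from the known behavior of a single particle.

\begin{theorem}
\label{thm:lower}
The worst-case runtime is $\Omega(n(\log n)^2)$ for the edge rule and
$\Omega((\log n)^2)$ for the layer rule. This holds both for the expected
runtime and for the number of iterations needed to sort with high probability.
\end{theorem}
\begin{proof}
Let $n$ be large and $\pi=(1,0,3,2,\ldots,n-1,n-2)$. Its only inversions are the
$n/2$ edges of layer $N$, and each of them must be drawn. The cube has $m=nN/2$
edges. In $t=\lfloor m(\log n)/4\rfloor$ iterations, the edge rule misses a
given edge with probability $(1-1/m)^t\ge n^{-1/2}$. These events are pairwise
negatively correlated, so Chebyshev's inequality gives
$\Pr[\Tedge(\pi)\le t]\le2n^{-1/2}$.

For the layer rule, $\Pr[\Tlayer(\pi)>t]=(1-1/N)^t$, which is $n^{-\Omega(1)}$
only if $t=\Omega(N^2)$. To bound the expectation, place the largest entry at a
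uniformly random position. Each move of this entry chooses a uniformly random
zero digit of its position and complements it together with all less
significant digits. Balogh and Pemantle~\cite{BaloghPemantle2007} proved that
this chain, from a uniform start, makes $\Omega(N^2)$ moves in expectation
before reaching $n-1$. Each round makes at most one such move.
\end{proof}

\section{A Separation Bound for the Layer Rule}
\label{sec:layer}

In this section, $(F_t,H_t)$ is an opposed pair with common layer clocks,
started from an array $f$ with mean $p$. By Lemma~\ref{lem:coupling},
$\delta(t)$ is nondecreasing. To allow an induction over faces, we condition the
clocks to ring.

\begin{definition}[Schedule]
For $s\in(0,1]$, an \emph{$s$-schedule} consists of $N$ independent rate-one
Poisson clocks on $[0,s]$, each conditioned to ring at least once. A
\emph{ring} is a pair $(t,j)$ such that clock $j$ rings at time $t$. Its
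\emph{influence} is $\Inf(t,j)=\norm{L_jF_{t-}}_1$. Its \emph{lifetime} $w(t,j)$
is the time from $t$ to the next ring of a direction smaller than $j$, or to $s$
if there is no such ring.
\end{definition}

\noindent At a ring $(t,j)$, exactly $n\Inf(t,j)$ edges of layer $j$ carry two
different bits of $F$. Afterward $F$ reads $01$ on each of them, and $H$ does
not. Hence
\begin{equation}
 \Inf(t,j)\le\delta(t)\le\delta(s).
 \label{eq:influence}
\end{equation}
It is therefore enough to find one ring of large influence. Initially all the
quantities $\norm{L_jf}_1$ may be small, as they are for the majority of the
Gray-code bits. The first lemma bounds a weighted sum of influences from below.
The second will show that large directions contribute little to this sum.

\begin{lemma}
\label{lem:lifetimes}
Under an $s$-schedule,
\[
 \E\sum_{(t,j)}\Inf(t,j)\,w(t,j)\ge\frac s2\,p(1-p).
\]
\end{lemma}
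\begin{proof}
Fix $\tau\in(0,s]$. For $t\le\tau$, let $U_t$ be the set of directions that ring
in $(t,\tau]$, and put $Y_t=\norm{\Pi_{U_t}F_t}^2$. Then $Y_\tau=p=\norm f^2$.
Each direction lies in $U_0$ with probability
$(1-e^{-\tau})/(1-e^{-s})\ge\tau/s$, so
\begin{equation}
 \E[Y_\tau-Y_0]=\sum_S\widehat f(S)^2\Pr[S\cap U_0\ne\emptyset]
 \ge\frac\tau s\,p(1-p).
 \label{eq:total-gain}
\end{equation}

Call a ring $(t,j)$ with $t\le\tau$ \emph{final} if $j\notin U_t$. Any other
ring preserves $U_t$ and permutes the entries within $U_t$-faces, so it leaves
$Y_t$ unchanged. At a final ring, write $F=F_{t-}$ and
$U=U_{t-}=U_t\cup\{j\}$. By~\eqref{eq:sort},
\[
 \Pi_{U_t}F_t=\Pi_UF+\Pi_{U\setminus\{j\}}B_j(F,1-F).
\]
The first summand is $j$-even and the second is $j$-odd. Thus $Y_t$ increases by
\[
 G(F,U,j):=\norm{\Pi_{U\setminus\{j\}}B_j(F,1-F)}^2.
\]
Let $i=\min U$. By~\eqref{eq:sort}, $G(F,U,i)\le\norm{L_iF}^2$. For the other
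$j\in U$, the operator $\Pi_{U\setminus\{j\}}$ annihilates the $i$-odd function
in~\eqref{eq:symmetrize}, and Lemma~\ref{lem:fourier}(i) bounds the sum of their
terms by $\norm{L_iF}^2$. Since $\abs{L_iF}\in\{0,\frac12\}$, we obtain
\begin{equation}
 \sum_{j\in U}G(F,U,j)\le2\norm{L_iF}^2=\norm{L_iF}_1.
 \label{eq:charge}
\end{equation}

Consider the filtration that reveals, at time $t$, the rings up to $t$ and the
set $U_t$. Given this information, the clocks in $U_t$ are independent Poisson
clocks on $(t,\tau]$, each conditioned to ring. Each of them therefore has its
final ring at the same instantaneous rate $1/(e^{\tau-t}-1)$. Consequently, for
every nonnegative function $\Psi$,
\[
 \E\sum_{(t,j)\text{ final}}\Psi(F_{t-},U_{t-},j)
 =\E\int_0^\tau\sum_{j\in U_t}\Psi(F_t,U_t,j)\,\frac{dt}{e^{\tau-t}-1}.
\]
Apply this identity to $G$ and to
$\Psi(F,U,j)=\mathbf 1_{\{j=\min U\}}\norm{L_jF}_1$. By~\eqref{eq:total-gain}
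and~\eqref{eq:charge},
\[
 \frac\tau s\,p(1-p)
 \le\E\sum_{\substack{(t,j)\text{ final}\\ j=\min U_{t-}}}\Inf(t,j).
\]
Every ring in this sum satisfies $t\le\tau\le t+w(t,j)$. Integrating over
$\tau\in(0,s]$ proves the claim.
\end{proof}

\begin{lemma}
\label{lem:chains}
Under an $s$-schedule, every integer $J\ge1$ satisfies
\[
 \E\sum_{(t,j):\,j\le J}\Inf(t,j)^2\lesssim\sqrt J.
\]
\end{lemma}
\begin{proof}
Write $\Pi_{>j}=\Pi_{\{j+1,\ldots,N\}}$ and $Q_j(F)=\norm{\Pi_{>j}F}^2$. For a
binary array $F$, we have $0\le Q_0(F)\le\dots\le Q_N(F)\le1$. A layer $i>j$
does not change $Q_j$. For $i\le j$, equations~\eqref{eq:signs}
and~\eqref{eq:sort} give the orthogonal decomposition
\[
 \Pi_{>j}\Sort_iF=\Pi_i\Pi_{>j}F+x_i\,\Pi_{>j}\abs{L_iF}.
\]
Since $\Pi_{>j}\abs{L_iF}\ge\abs{L_i\Pi_{>j}F}$, no layer decreases $Q_j$.
Taking $i=j$ also gives
\[
 Q_j(\Sort_jF)\ge Q_{j-1}(F)+\norm{L_jF}_1^2.
\]
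Order the rings by $(t,j)\prec(t',j')$ if $t<t'$ and $j<j'$. For two such rings,
\[
 Q_{j'}(F_{t'})\ge Q_{j'-1}(F_{t'-})+\Inf(t',j')^2
 \ge Q_j(F_t)+\Inf(t',j')^2.
\]
Thus the squared influences along any chain sum to at most $1$.

By Dilworth's theorem~\cite{Dilworth1950}, the rings with $j\le J$ can be
partitioned into $\Lambda$ chains, where $\Lambda$ is the size of their largest
antichain. We bound $\Lambda$ by the usual first-moment argument for monotone
subsequences~\cite{Hammersley1972}. An antichain of size $q$ has times
$t_1<\dots<t_q$ and directions $J\ge j_1\ge\dots\ge j_q$. For fixed directions
and unconditioned clocks, the expected number of such tuples of rings is
$s^q/q!$. At most $q$ clocks are involved, so conditioning multiplies this by at
most $(1-e^{-s})^{-q}\le(2/s)^q$. Hence
\[
 \Pr[\Lambda\ge q]\le\binom{J+q-1}q\frac{2^q}{q!}
 \le\left(\frac{2e^2(J+q)}{q^2}\right)^q.
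\]
This is at most $2^{-q}$ for $q\ge60\sqrt J$, so $\E[\Lambda]\lesssim\sqrt J$.
\end{proof}

\noindent The two lemmas give separation when $p$ is bounded away from $0$ and
$1$. An induction then covers all densities without loss.

\begin{lemma}
\label{lem:schedule-separation}
There is an absolute constant $c_1>0$ such that
$\E[\delta(s)]\ge c_1\min\{p,1-p\}$ under every $s$-schedule.
\end{lemma}
\begin{proof}
First let $p\in[\frac14,\frac34]$. The number of rings of one clock has mean at
most $2$ and second moment at most $4$. A clock rings in a given subinterval of
$[0,s]$ of length $u$ with probability at least $u/s$. Given clock $j$, each of
its rings therefore satisfies $\Pr[w(t,j)>u]\le(1-u/s)^{j-1}$, and hence
$\E[w(t,j)^2]\le2s^2/j^2$. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:chains},
\[
 \E\sum_{(t,j):\,J/2<j\le J}\Inf(t,j)\,w(t,j)
 \lesssim J^{1/4}\cdot\frac s{\sqrt J}=sJ^{-1/4}.
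\]
Let $J_0$ be a power of two, and sum this bound over $J=2J_0,4J_0,\ldots$.
By~\eqref{eq:influence}, each ring with $j\le J_0$ contributes at most
$s\delta(s)$. The number of these rings has second moment at most $4J_0^2$, and
$\delta(s)^2\le\delta(s)$. Lemma~\ref{lem:lifetimes} thus gives
\[
 \frac3{32}\le2J_0\sqrt{\E[\delta(s)]}+CJ_0^{-1/4}
\]
for an absolute constant $C$. A large constant $J_0$ yields
$\E[\delta(s)]\ge c_1$ for an absolute $c_1>0$.

We prove the general claim with this $c_1$ by induction on $N$, for all $s$ at
once. It is trivial for $N=0$. By the first part and symmetry, we may assume
$p<\frac14$. Among the first rings of the $N$ clocks, let $(s',j)$ be the
latest, and condition on it. Before time $s'$, clock $j$ is silent and the other
clocks form an $s'$-schedule. Each of the two $([N]\setminus\{j\})$-faces thus
carries an opposed pair of dimension $N-1$. The means $p'$ and $p''$ of $f$ on
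these faces have average $p$, so both are less than $\frac12$. By induction and
monotonicity of $\delta$,
\[
 \E[\delta(s)\mid s',j]\ge\frac{c_1p'+c_1p''}2=c_1p.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:layer-separation}
The layer process is separating.
\end{theorem}
\begin{proof}
Condition on the set $U$ of directions that ring in $[0,1]$. Every $U$-face then
evolves under a $1$-schedule. By Lemma~\ref{lem:schedule-separation},
\[
 \E[\delta(1)]\ge c_1\E\ip{\Pi_Uf,1-\Pi_Uf}
 =c_1\sum_S\widehat f(S)^2\Pr[S\cap U\ne\emptyset]
 \ge c_1(1-e^{-1})\,p(1-p).
\]
The claim follows because $\delta(t)\ge\delta(1)$ for $t\in[1,2]$.
\end{proof}

\section{A Separation Bound for the Edge Rule}
\label{sec:edge}

The preceding argument does not apply to the edge process, since sorting a
single edge can decrease the quantities $Q_j$. Instead, we use the independence
of $F$ and $H$ and study their expectations. As long as the two arrays agree
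almost everywhere, their average expectation nearly solves the heat equation on
the cube, and so it cannot stay close to a binary array.
Lemma~\ref{lem:fourier}(ii) bounds the error by $\Oh(\E[\delta])$ in each dyadic
range of degrees. There are about $\log N$ such ranges, and the main work is to
show that only a bounded number of them matter.

Throughout this section, $f$ is a binary array with mean $p\in(0,\frac12]$, and
\[
 \ell=\log(e/p),\qquad\rho_t=\E[F_t].
\]
A bar denotes the average over $t\in[0,2]$. By~\eqref{eq:sort}, the process
\begin{equation}
 M_t=F_t-f-\int_0^t\bigl(-LF_s+B(F_s,1-F_s)\bigr)\,ds
 \label{eq:martingale}
\end{equation}
is a martingale. We first bound the nonlinear term.

\begin{lemma}
\label{lem:drift-size}
If $h\colon V\to[0,1]$ has mean $p$ and $J\in[N]$, then
$\norm{B_{[J]}(h,1-h)}^2\lesssim Jp\ell$.
\end{lemma}
\begin{proof}
With $X=x_1+\dots+x_J$, we have
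\[
 2B_{[J]}(h,1-h)=hX+(1-2h)\sum_{j\le J}x_jR_jh.
\]
By Lemma~\ref{lem:orthogonal}, the second summand has squared norm at most
$J\norm h^2\le Jp$. At a uniformly random position, $X$ is a sum of $J$
independent signs, so $\exp(X^2/(4J))$ has mean at most $\sqrt2$. Jensen's
inequality for the probability density $h/p\le1/p$ gives
$\ip{h/p,X^2/(4J)}\le\log(\sqrt2/p)\le\ell$. Hence
$\norm{hX}^2\le\ip{h,X^2}\le4Jp\ell$.
\end{proof}

\noindent The nonlinear term thus grows like $\sqrt N$, whereas $L$ damps most
characters at a rate of order $N$. This makes neighboring entries almost
uncorrelated.

\begin{lemma}
\label{lem:covariance}
Let $\Gamma_{j,t}(v)=\operatorname{Cov}(F_t(v),F_t(r_jv))$. For every
$t\in[0,2]$,
\[
 \sum_{j=1}^N\norm{\Gamma_{j,t}}^2\lesssim p\ell.
\]
\end{lemma}
\begin{proof}
Put $\beta_s=B(F_s,1-F_s)-\E[B(F_s,1-F_s)]$. Variation of constants
in~\eqref{eq:martingale} gives
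\[
 F_t-\rho_t=Z+\xi,\qquad
 Z=\int_0^te^{-(t-s)L}\,dM_s,\qquad
 \xi=\int_0^te^{-(t-s)L}\beta_s\,ds.
\]

We begin with $Z$. For a deterministic function $h$, put $h_s=e^{-sL}h$. Each
edge is exchanged at rate at most one, and exchanges happen one at a time. The
martingale isometry therefore gives
\[
 \E\Bigl(\sum_vh(v)Z(v)\Bigr)^2
 \le\int_0^t\sum_{\text{edges }\{u,v\}}\bigl(h_s(u)-h_s(v)\bigr)^2\,ds
 =2n\int_0^t\ip{h_s,Lh_s}\,ds
 \le\sum_vh(v)^2.
\]
For a bounded random variable $Y$, take $h(v)=\E[YZ(v)]$ and apply the
Cauchy--Schwarz inequality to $\sum_vh(v)^2=\E[Y\sum_vh(v)Z(v)]$. This yields
\begin{equation}
 \sum_v\bigl(\E[YZ(v)]\bigr)^2\le\E[Y^2].
 \label{eq:white}
\end{equation}

Next we show that $\beta_s$ has almost no weight in low degrees. Fix $S$, and
let $\Psi(F)=\ip{B(F,1-F),\chi_S}$ for binary arrays $F$. Changing one bit of
$F$ changes each $\abs{L_jF}$ by $\frac12$ at two positions. Hence $\Psi$ is
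$(N/n)$-Lipschitz for the Hamming distance. By Lemma~\ref{lem:coupling}, so is
the expected value of $\Psi$ after any fixed time, as a function of the initial
array. The martingale $\E[\Psi(F_s)\mid F_u]$ with $0\le u\le s$ therefore has
jumps of size at most $2N/n$. They occur at rate at most $Npn$, since every
inverted edge contains a one. Thus
$\E[\widehat{\beta_s}(S)^2]\le8N^3p/n$ for $s\le2$. By Hoeffding's inequality,
at most $e^{-N/8}n$ sets have size at most $N/4$, so
\[
 \E\norm{P_{N/4}\beta_s}^2\le8N^3e^{-N/8}p\lesssim p/N.
\]
Moreover, $\E\norm{\beta_s}^2\lesssim Np\ell$ by Lemma~\ref{lem:drift-size}.
Splitting at degree $N/4$ and using Minkowski's inequality, we obtain
\begin{equation}
 \sqrt{\E\norm\xi^2}
 \lesssim\int_0^t\Bigl(\sqrt{p/N}+e^{-(t-s)N/4}\sqrt{Np\ell}\Bigr)\,ds
 \lesssim\sqrt{p\ell/N}.
 \label{eq:remainder}
\end{equation}

Finally, fix $v$ and put $Y=F_t(v)-\rho_t(v)$. Then $\E[Y^2]\le\rho_t(v)\le1$
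and $\Gamma_{j,t}(v)=\E[YZ(r_jv)]+\E[Y\xi(r_jv)]$. By~\eqref{eq:white},
\[
 \sum_j\Gamma_{j,t}(v)^2\le2\rho_t(v)+2\sum_j\E[\xi(r_jv)^2].
\]
The average of the right-hand side over $v$ is $2p+2N\E\norm\xi^2$, which is
$\Oh(p\ell)$ by~\eqref{eq:remainder}.
\end{proof}

\noindent We use the following energy estimate twice. For real $k\ge1$, let
$\Delta_k=P_k-P_{k/2}$ be the projection onto the degrees in $(k/2,k]$.

\begin{lemma}
\label{lem:heat}
If $u_0=f$ and $\partial_tu_t=-Lu_t+\psi_t$ on $[0,2]$, then
\[
 \overline{\norm{\Delta_ku}^2}
 \le\min\Bigl\{\frac12,\frac1k\Bigr\}\norm{\Delta_kf}^2
   +\frac4{k^2}\,\overline{\norm{P_k\psi}^2}.
\]
\end{lemma}
\begin{proof}
Let $d=\abs S\ge1$. Then
\[
 \partial_t\bigl(\widehat u_t(S)^2\bigr)
 =-2d\,\widehat u_t(S)^2+2\widehat u_t(S)\widehat\psi_t(S)
 \le-d\,\widehat u_t(S)^2+\widehat\psi_t(S)^2/d.
\]
Integration gives
$\overline{\widehat u(S)^2}\le\widehat f(S)^2/(2d)+\overline{\widehat\psi(S)^2}/d^2$.
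Sum over $k/2<d\le k$.
\end{proof}

\noindent We can now show that $\rho_t$ has little weight in degrees far above
$\ell$. The proof bounds the weight in each range by the weight at much higher
degrees, which gives an inequality that improves itself.

\begin{lemma}
\label{lem:tail}
For every $y\ge1$,
\[
 \nu(y):=\frac1p\sum_S\overline{\widehat\rho(S)^2}\,
 \min\Bigl\{1,\frac{\abs S}{y\ell}\Bigr\}\lesssim y^{-1/2}.
\]
\end{lemma}
\begin{proof}
Since $\norm{\rho_t}^2\le p$, we have $\nu(y)\le\min\{1,N/y\}$. Hence
$A=\sup_{y\ge1}\sqrt y\,\nu(y)$ is finite. Taking expectations
in~\eqref{eq:martingale} gives $\partial_t\rho_t=-L\rho_t+\psi_t$ with
\[
 \psi_t=B(\rho_t,1-\rho_t)-\sum_jx_j\Gamma_{j,t}.
\]
Fix $z\ge4$, and put $k=z\ell$ and $J=\lceil z^{3/2}\ell\rceil\ge2k$. We split
$\psi_t$ into three parts and bound their squared norms after applying $P_k$.

The function $x_j\Gamma_{j,t}$ is $j$-odd. By~\eqref{eq:odd-sum} and
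Lemma~\ref{lem:covariance}, the covariance part contributes $\Oh(kp\ell)$. By
Lemma~\ref{lem:drift-size}, the directions $j\le J$ of $B(\rho_t,1-\rho_t)$
contribute $\Oh(Jp\ell)$. The remaining part is
$\zeta=B_{\{J+1,\ldots,N\}}(\rho_t,1-\rho_t)$, which vanishes unless $J<N$. In
that case, \eqref{eq:symmetrize} and Lemma~\ref{lem:fourier}(ii) give, for every
$i\in[J]$,
\[
 \sum_{\abs S\le k,\ i\notin S}\widehat\zeta(S)^2
 \le ek^2\norm{L_i\rho_t}^2=ek^2\sum_{S\ni i}\widehat\rho_t(S)^2.
\]
A set of size at most $k$ misses at least half of $[J]$. Averaging over
$i\in[J]$ therefore yields
\[
 \norm{P_k\zeta}^2\le2ek^2\sum_S\widehat\rho_t(S)^2
 \min\Bigl\{1,\frac{\abs S}J\Bigr\}.
\]
The time average of the right-hand side is at most $2ek^2p\,\nu(z^{3/2})$. By
Lemma~\ref{lem:heat},
\[
 \frac1p\,\overline{\norm{\Delta_{z\ell}\rho}^2}
 \lesssim\frac1k+\frac\ell k+\frac{J\ell}{k^2}+\nu(z^{3/2})
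 \lesssim z^{-1/2}+Az^{-3/4}.
\]

The ranges for $z=4,8,16,\ldots$ cover all degrees above $2\ell$. The lower
degrees contribute at most $2/y$ to $\nu(y)$. Thus
\[
 \nu(y)\lesssim\frac1y+\sum_{z=4,8,\ldots}\min\Bigl\{1,\frac zy\Bigr\}
 \bigl(z^{-1/2}+Az^{-3/4}\bigr)\lesssim y^{-1/2}+Ay^{-3/4}.
\]
In other words, $\sqrt y\,\nu(y)\le C+CAy^{-1/4}$ for an absolute constant
$C\ge1$. For $y\ge(2C)^4$, this is at most $C+A/2$. For smaller $y$, we have
$\sqrt y\,\nu(y)\le4C^2$. Hence $A\le\max\{4C^2,C+A/2\}$, and so $A\le4C^2$.
\end{proof}

\begin{theorem}
\label{thm:edge-separation}
The edge process is separating.
\end{theorem}
\begin{proof}
The claim is trivial for $p=0$, so by symmetry let $0<p\le\frac12$. Put
\[
 u_t=\tfrac12\E[F_t+H_t],\qquad
 \alpha=\overline{\E[\delta]},\qquad
 \sigma^2=p(1-p)\ge p/2.
\]
The function $u_t$ takes values in $[0,1]$ and has mean $p$. Since $F$ and $H$
are independent,
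\[
 \norm{u_t}^2\ge\ip{\E[F_t],\E[H_t]}=\E\ip{F_t,H_t}=p-\tfrac12\E[\delta(t)].
\]
Therefore
\begin{equation}
 \sum_{S\ne\emptyset}\overline{\widehat u(S)^2}\ge\sigma^2-\frac\alpha2.
 \label{eq:variance}
\end{equation}
We bound the left-hand side in three ranges of degrees.

The reversed array $R_1H_t$ follows the increasing edge process, and $R_1$
changes only the signs of Fourier coefficients. Lemma~\ref{lem:tail} thus
applies to both $\E[F_t]$ and $\E[H_t]$. For a large absolute constant $y$, the
degrees above $y\ell$ contribute at most $\sigma^2/8$.

Bonami's lemma~\cite[Section~9.1]{ODonnell2014} states that
$\norm h_4\le3^{k/2}\norm h$ if $h$ has degree at most $k$. Together with
H\"older's inequality, it gives
$\norm{P_ku_t}^2\le3^k\norm{u_t}_{4/3}^2\le3^kp^{3/2}$. For $k=\ell/10$ and
$\ell\ge10$, this equals $3^{\ell/10}e^{(1-\ell)/2}p\le p/16$. For $\ell<10$, no
nonempty set has size at most $\ell/10$. In both cases, the positive degrees up
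to $\ell/10$ contribute at most $\sigma^2/8$.

The remaining degrees lie in $(\ell/10,y\ell]$. They are covered by at most $C$
of the disjoint ranges $(k/2,k]$ with $k\in\{1,2,4,\ldots\}$, where $C$ is an
absolute constant. The nonlinear term in~\eqref{eq:martingale} has the opposite
sign for $H$. By~\eqref{eq:difference}, we get
$\partial_tu_t=-Lu_t+\psi_t$ with
\[
 \psi_t=\tfrac12\E\bigl[B(F_t-H_t,\,1-F_t-H_t)\bigr].
\]
Here $\norm{F_t-H_t}^2=\delta(t)$ and $\abs{1-F_t-H_t}\le1$. Jensen's inequality
and Lemma~\ref{lem:fourier}(ii) give
$\norm{P_k\psi_t}^2\le\frac e4k^2\,\E[\delta(t)]$. By Lemma~\ref{lem:heat}, each
range contributes at most $\frac12\norm{\Delta_kf}^2+e\alpha$. Together they
contribute at most $\sigma^2/2+Ce\alpha$.

Comparing with~\eqref{eq:variance} gives
$\sigma^2-\alpha/2\le\frac34\sigma^2+Ce\alpha$. Hence
$\alpha\gtrsim\sigma^2\ge p/2$.
\end{proof}

\section{A Matching Upper Bound}
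\label{sec:upper}

We now treat both processes together. Let $\kappa$ be a separation constant for
both, and let $F_t$ be either process, started from a binary array. Write
$\ones_t(y)$ for the number of ones of $F_t$ at positions smaller than $y$. This
number is nonincreasing in $t$. The first lemma shows that, at a suitable time,
the number of ones grows from each block to the next unless the block is almost
empty or almost full.

\begin{lemma}
\label{lem:growth}
Consider $m\le M$ consecutive $b$-blocks that contain $a$ ones in total. Suppose
that $F_0$ is zero to their left and one to their right. For every $T>0$, there
are a deterministic time $t\le T$ and a random variable $\gamma\ge0$ with
$\E[\gamma]\le9Ma/T$ such that the numbers $a_1,\ldots,a_m$ of ones in the
blocks at time $t$ satisfy
\[
 a_{i+1}\ge a_i+\frac\kappa2\min\{a_i,b-a_i\}-\gamma
 \qquad\text{for all }i<m.
\]
\end{lemma}
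\begin{proof}
The entries outside the blocks never move. Call an exchange between different
blocks a \emph{crossing}. Each crossing moves a one to a later block, so there
are at most $Ma$ crossings in the entire run. Let $Y(t)$ count the inverted
edges between different blocks at time $t$, and let $X(t)$ count the crossings
in $(t,t+2]$. Since every edge rings at rate one,
\[
 \E[X(t)\mid F_t]=\int_t^{t+2}\E[Y(u)\mid F_t]\,du,
 \qquad
 \int_0^\infty\E[Y(u)]\,du\le Ma.
\]
Hence some $t\le T$ satisfies $\E[Y(t)+X(t)]\le3Ma/T$. Put
$\gamma=3(Y(t)+\E[X(t)\mid F_t])$.

Condition on $F_t$ and fix $i<m$. Let $D(u)$ count the mirror edges between
blocks $i$ and $i+1$ whose two bits differ at time $u$. This number is the
number of ones in block $i+1$, minus that in block $i$, plus twice the number of
inverted mirror edges. Thus, for $t\le u\le t+2$,
\[
 D(t)\le a_{i+1}-a_i+2Y(t),\qquad
 D(u)\le a_{i+1}-a_i+2X(t)+2Y(u).
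\]
Define an auxiliary process on the two blocks. At time $t$, overwrite block
$i+1$ with the mirror image of block $i$. Then use the original clocks, but only
on edges within a block. The mirror map preserves directions and reverses the
order of positions. Read through this map, the two auxiliary blocks therefore
form an opposed pair with mean $a_i/b$.

The overwriting changes $D(t)$ bits, and each omitted crossing changes at most
two. By Lemma~\ref{lem:coupling}, the auxiliary and the original process differ
in at most $D(t)+2X(t)$ positions of the two blocks up to time $t+2$. The
disagreement of the opposed pair thus satisfies
\[
 b\,\delta(u-t)\le D(u)+D(t)+2X(t)
 \le2(a_{i+1}-a_i)+2Y(t)+2Y(u)+4X(t).
\]
Average over $u\in[t,t+2]$ and take conditional expectations. By
Theorems~\ref{thm:layer-separation} and~\ref{thm:edge-separation},
\[
 \kappa\min\{a_i,b-a_i\}\le2(a_{i+1}-a_i)+2Y(t)+5\,\E[X(t)\mid F_t]
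 \le2(a_{i+1}-a_i+\gamma).\qedhere
\]
\end{proof}

\noindent Such growth forces almost all ones to the right end of the interval.
It is important that the error below is proportional to the number of ones,
even when they are very sparse.

\begin{lemma}
\label{lem:compaction}
For every $\varepsilon>0$, there is an integer $K\ge1$ such that, for every $M$,
the following holds for all $T\ge T_0(\varepsilon,M)$. Let $F_0$ be any binary
array, and let $[y_0,y_1)$ be a union of at most $M$ consecutive $b$-blocks that
contains $a$ ones of $F_0$. Then
\[
 \E[\ones_T(y_1-a-Kb)]\le\varepsilon a+\ones_0(y_0).
\]
\end{lemma}
\begin{proof}
Replace the ones to the left of $y_0$ by zeros. By Lemma~\ref{lem:coupling},
this changes the left-hand side by at most $\ones_0(y_0)$. Then set all entries
from $y_1$ on to one, which cannot decrease the left-hand side. It remains to
prove the bound $\varepsilon a$ in the setting of Lemma~\ref{lem:growth}. We may
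assume $a\ge1$.

Take $t$ and $\gamma$ from that lemma. For $T\ge18M^22^M/\varepsilon$, Markov's
inequality gives
\begin{equation}
 2^M\gamma\le a/M\le\min\{a,b\}
 \label{eq:good}
\end{equation}
except with probability $\varepsilon/2$. The exceptional event contributes at
most $\varepsilon a/2$, so assume~\eqref{eq:good}.

Put $\lambda=\kappa/2$ and $\varphi(z)=z+\lambda\min\{z,b-z\}$. This function is
increasing and $2$-Lipschitz on $\mathbb R$, and it maps $[0,b]$ to itself. Fix
a block $i$, put $Q=m-i+1$, and let $z_0=a_i$ and $z_{q+1}=\varphi(z_q)$. By
induction, $a_{i+q}\ge z_q-(2^q-1)\gamma$ for $q<Q$. Hence
\[
 z_0+\dots+z_{Q-1}\le a+\min\{a,b\}.
\]
These $Q$ terms are nondecreasing. Let $q^*$ of them be at most $b/2$. For the
others, the deficits $b-z_q$ start below $b/2$ and shrink by the factor
$1-\lambda$ in each step, so they sum to at most $b/\kappa$. Therefore
$(Q-q^*)b-b/\kappa\le a+b$, that is,
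\[
 q^*\ge Q-a/b-1-1/\kappa.
\]
Block $i$ starts at $y_1-Qb$, so it contains a position smaller than $y_1-a-Kb$
only if $Q>a/b+K$. For $K\ge2+1/\kappa$, this implies $q^*\ge1$, and then
$(1+\lambda)^{q^*-1}a_i=z_{q^*-1}\le2a$. Summing over these blocks gives
\[
 \ones_t(y_1-a-Kb)\le2a\sum_{q\ge K}(1+\lambda)^{2+1/\kappa-q}.
\]
This is at most $\varepsilon a/2$ for a large $K$ that depends only on
$\varepsilon$. Since $t\le T$, the claim follows.
\end{proof}

\noindent We apply this lemma at all distances from the sorted boundary. Let $c$
be the number of zeros of $F_0$. For an integer $d\ge0$, let
$W_t^-(d)=\ones_t(c-d)$, let $W_t^+(d)$ count the zeros of $F_t$ at positions at
least $c+d$, and put $W_t(d)=W_t^-(d)+W_t^+(d)$. These numbers are nonincreasing
in both $t$ and $d$, and $W_t(0)$ is the Hamming distance from the sorted array.

\begin{lemma}
\label{lem:recursion}
There are absolute constants $T$ and $K$ such that, with $d_0=0$ and
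$d_k=4^k(K+1)$ for $k\ge1$, every binary array $F_0$ and every $k\ge0$ satisfy
\[
 \E[W_T(d_k)]\le\tfrac1{16}W_0(d_{\max\{k-1,0\}})+2W_0(d_{k+2}).
\]
\end{lemma}
\begin{proof}
Take $K$ from Lemma~\ref{lem:compaction} for $\varepsilon=1/(66\cdot16)$. Put
$M=132(K+1)$ and let $T\ge T_0(\varepsilon,M)$. First let $k\ge1$, and write
$d=d_k$ and $b=4^{k-1}$. Then $(K+1)b=d/4$ and $Mb=33d$. We claim that
\begin{equation}
 \E[W_T^-(d)]\le\tfrac1{16}W_0^-(d/4)+W_0(16d).
 \label{eq:one-sided}
\end{equation}
The left-hand side vanishes if $c\le d$. Assume $c>d$, so that $b$ divides $n$.
Put $y_0=\max\{0,b\lfloor(c-16d)/b\rfloor\}$, which satisfies
$\ones_0(y_0)\le W_0^-(16d)$. We apply Lemma~\ref{lem:compaction} with one of
two choices of $y_1$. Both satisfy $0<y_1-y_0\le33d$.

If $W_0^-(d/4)\le d/2$, take $y_1=b\lfloor(c-d/4)/b\rfloor$. Then
$a\le W_0^-(d/4)\le d/2$, and so $y_1-a-Kb\ge c-d$. The lemma
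gives~\eqref{eq:one-sided} directly.

If $W_0^-(d/4)>d/2$, take $y_1=\min\{n,b\lceil(c+16d)/b\rceil\}$. Then
$a\le33d\le66W_0^-(d/4)$. At least $c-W_0^+(16d)$ zeros lie to the left of
$y_1$, so $y_1-a-Kb\ge c-d-W_0^+(16d)$. Hence
\[
 W_T^-(d)\le\ones_T(y_1-a-Kb)+W_0^+(16d),
\]
and the lemma again gives~\eqref{eq:one-sided}.

Reversing the array and complementing its bits preserves both processes and
exchanges $W^-$ and $W^+$. Adding~\eqref{eq:one-sided} to its mirrored version
proves the claim for $k\ge1$, since $d_{k-1}\le d/4$ and $d_{k+2}=16d$.

For $k=0$, obtain $F_0'$ from $F_0$ by flipping the $W_0(d_2)$ misplaced bits
outside $[c-d_2,c+d_2)$, and run $F'$ with the same clocks. It has at most
$d_2^2$ inversions, and every exchange reduces their number. While it is
unsorted, some pair of adjacent positions is an inverted edge. For a
sufficiently large constant $T$, the array $F_T'$ is therefore sorted with
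probability at least $\frac{15}{16}$. In that event, $F_T$ is within distance
$W_0(d_2)$ of a sorted array whose number of zeros differs from $c$ by at most
$W_0(d_2)$. Thus $W_T(0)\le2W_0(d_2)$. Otherwise we use $W_T(0)\le W_0(0)$.
\end{proof}

\noindent It remains to combine the scales. We weight misplaced entries
geometrically by scale, in the spirit of the analysis of the AKS
network~\cite{AKS1983}.

\begin{theorem}
\label{thm:upper}
There is an absolute constant $C$ such that, for every $n=2^N\ge2$, every
permutation $\pi$, and every $z\ge0$,
\[
 \Pr\bigl[\Tedge(\pi)>CnN(N+z)\bigr]\le e^{-z}
 \qquad\text{and}\qquad
 \Pr\bigl[\Tlayer(\pi)>CN(N+z)\bigr]\le e^{-z}.
\]
\end{theorem}
\begin{proof}
For a binary array, put $\Phi_t=\sum_{k\ge0}4^kW_t(d_k)$. The terms with
$4^k>n$ vanish, so $\Phi_0\le2n^2$. If $F_t$ is unsorted, then $\Phi_t\ge1$. By
Lemma~\ref{lem:recursion} and the Markov property,
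\[
 \E[\Phi_{t+T}\mid F_t]
 \le\Bigl(\frac1{16}+\frac4{16}+\frac2{16}\Bigr)\Phi_t\le\frac12\Phi_t.
\]
A union bound over the threshold projections shows that the continuous process
started from $\pi$ is unsorted at time $qT$ with probability at most
$2n^32^{-q}$, for every integer $q\ge0$.

Let $\Lambda$ be the number of clocks, which is $nN/2$ for the edge process and
$N$ for the layer process. The sequence of clocks that ring is a run of the
corresponding discrete rule. The number of rings by time $qT$ is independent of
this sequence, and it is at most $2\Lambda qT$ with probability at least
$\frac12$. Hence the discrete runtime exceeds $2\Lambda qT$ with probability at
most $4n^32^{-q}$. Taking $q=\lceil3N+2+2z\rceil\le6(N+z)$ proves the claim.
\end{proof}

\noindent Taking $z$ proportional to $N$ gives any polynomially small failure
probability, and integrating the tails bounds the expectations. Together with
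Theorem~\ref{thm:lower}, this proves Olesker-Taylor's conjecture.

\begin{corollary}
\label{cor:tight}
On the Gray-code hypercube, the worst-case runtime is $\Theta(n(\log n)^2)$
comparisons for the edge rule and $\Theta((\log n)^2)$ rounds for the layer
rule, both in expectation and with high probability.
\end{corollary}

\noindent The upper bounds extend to every array length by padding with large
values, which never move.

\section{Conclusion}
\label{sec:conclusion}

Both hypercube sorters have the runtime that Olesker-Taylor conjectured. With
only $\log_2n$ partners per position, the edge rule matches the order of the
best static distance-unbiased rule~\cite{BDL2026}. The layer rule matches the
order of the depth of the periodic balanced network~\cite{DPRS1989}, and its
processors share only one random direction per round. Our results do not address
Olesker-Taylor's other question, on lower bounds for arbitrary fixed
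distributions.

Theorem~\ref{thm:upper} concerns an input fixed before the comparisons are
drawn. It would be interesting to know whether $\Oh(n(\log n)^2)$ random
hypercube edges, or $\Oh((\log n)^2)$ random layers, sort all inputs
simultaneously and hence form a sorting network. The constant in our proof is
also very large, mainly because of Lemma~\ref{lem:compaction}, and the true
leading constants remain to be found.

\end{document}
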